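\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
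\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Zero second Gauss--Bonnet curvature]{Nonpositively curved manifolds with zero second Gauss--Bonnet curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed nonpositively curved manifold $M$ of any dimension $n\geq4$ satisfies $\int_M(|R|^2-4|\Ric|^2+R_g^2)=0$ exactly when it can be cut along flat totally geodesic hypersurfaces into pieces which are Seifert fibered by flat manifolds of codimension at most three. The criterion holds separately for each piece of the Leeb--Scott splitting. In dimension four it implies that all but at most $\chi(M)$ of the pieces are Seifert fibered; the case $\chi(M)=0$ is a recent theorem of Kim, Lai and Wan. Finally we show that the vanishing of the integral depends only on $\pi_1(M)$ and forces the minimal volume to be zero.
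\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\geq4$ with scalar curvature $R_g$, and put
\[
h_g=\tfrac18\left(|R|^2-4|\Ric|^2+R_g^2\right).
\]
Up to normalization this is the second Gauss--Bonnet curvature, the term that follows the scalar curvature in Weyl's tube formula. For $n=4$ it is the Pfaffian, whose integral over a closed manifold is $4\pi^2\chi(M)$. Milnor observed that in dimension four it is nonnegative if the sectional curvature is nonpositive \cite{Ch}, and the same then holds in every dimension. This paper determines when its integral vanishes.

For closed nonpositively curved $4$-manifolds with $\chi(M)=0$, Connell, Ruan and Wang \cite{CRW} proved that the Ricci tensor degenerates at some point, and that near any point where it does not, $M$ is foliated by flat totally geodesic hypersurfaces. Kim, Lai and Wan \cite{KLW} have recently shown much more. The Ricci tensor degenerates everywhere, $M$ can be cut along flat totally geodesic hypersurfaces into pieces whose universal covers split off a line, and the minimal volume is zero. Together with \cite{KW}, this proved the conjecture of \cite{CRW} that $\|M\|=0$ if and only if $\chi(M)=0$. In higher dimensions the closest results we know are the following two. Guler and Zheng \cite{GZ} split the metric locally on the set where the Ricci rank is maximal. Florit and Ziller \cite{FZ} decompose manifolds of conullity at most two, assuming that the nullity foliation has a dense and locally finite extension.

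We remove the restriction on the dimension, and we require the vanishing on only one piece of the manifold. The pieces are those of Leeb and Scott \cite{LS}. By their Geometric Decomposition Theorem, a closed connected nonpositively curved manifold which is not flat has a canonical splitting along finitely many (possibly no) disjoint closed flat totally geodesic hypersurfaces, with each piece $N$ of one of two kinds. Either $N$ is Seifert fibered with flat $(n-2)$-dimensional fibers, so that $\pi_1(N)$ has a normal subgroup $\Z^{n-2}$, or $N$ is \emph{atoroidal}: every $\pi_1$-injective map $T^{n-1}\to N$ is homotopic into $\partial N$. We regard a flat manifold as a single piece.

\begin{main}\label{main}
Let $(M,g)$ be a closed connected nonpositively curved manifold of dimension $n\geq4$, and let $N$ be a piece of its Leeb--Scott splitting. Then $h_g\geq0$, and the following are equivalent.
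\begin{enumerate}
\item[(a)] $\int_Nh_g=0$.
\item[(b)] The Ricci tensor has rank at most three at every point of $N$.
\item[(c)] The universal cover of $N$ is isometric to a product $D\times\R^{n-3}$.
\item[(d)] $\pi_1(N)$ has a normal subgroup isomorphic to $\Z^k$ for some $k\geq n-3$.
\end{enumerate}
In this case $N$ is Seifert fibered by closed flat totally geodesic submanifolds of dimension $k$, which lift to the slices of a Euclidean factor.
\end{main}

We call such a piece \emph{fibered}. The product of a hyperbolic $3$-manifold and a torus shows that $n-3$ is optimal. In dimension four the theorem applies to all closed nonpositively curved manifolds, whatever their Euler characteristic.

\begin{maincor}\label{cor4}
Let $M$ be a closed connected nonpositively curved $4$-manifold. Every piece $N$ has $\chi(N)\geq0$, with equality if and only if it is fibered. In particular, at most $\chi(M)$ pieces are not fibered.
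\end{maincor}
\begin{proof}[Proof of Corollary \ref{cor4} from Theorem \ref{main}]
The boundary terms of the Gauss--Bonnet--Chern formula vanish on a totally geodesic boundary, so $4\pi^2\chi(N)=\int_Nh_g$. Hence the integers $\chi(N)$ are nonnegative, add up to $\chi(M)$, and vanish exactly for the fibered pieces.
\end{proof}

For $n>4$ the integral of $h_g$ depends on the metric. Among nonpositively curved metrics, however, its vanishing does not.

\begin{maincor}\label{corn}
Let $(M,g)$ be a closed connected nonpositively curved manifold of dimension $n\geq4$ with $\int_Mh_g=0$. Then $M$ has a polarized $F$-structure, so its minimal volume and simplicial volume vanish. Moreover, $h_{g'}\equiv0$ for every closed nonpositively curved $(M',g')$ with $\pi_1(M')\cong\pi_1(M)$.
\end{maincor}

\textbf{Plan of the proof:} The substance of Theorem \ref{main} is (a)$\Rightarrow$(b)$\Rightarrow$(c). There are three steps.
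\begin{enumerate}
\item Where the Ricci rank exceeds three, the metric has the form $|dx|^2+f^2dt^2$. A vector field built from the second Newton tensor of $\Hess f$ excludes such points by the divergence theorem. See Section \ref{s3}.
\item The Einstein tensor annihilates the normals to the boundary of the parallel set of an $(n-3)$-flat, if that set has interior. If it is also the minimal set of an abelian subgroup, the Gauss--Bonnet theorem for surfaces shows that it is either the whole universal cover of the piece or stays near a periodic flat. See Section \ref{s4}.
\item We find such a minimal set which does not stay near a periodic flat. See Section \ref{s5}.
\end{enumerate}
For $n=4$, the vector field in (1), the auxiliary foliation of Lemma \ref{plaque}, and the vanishing of the Einstein tensor on normals all appear in \cite[\S\S1.4, 2.3, 3]{KLW}, which credits earlier work for parts of them. We carry these to higher nullity and to pieces with boundary. Our global argument is different: \cite{KLW} develops boundaries of convex sets into $\R^3$ and studies shortest segments between planes. Section \ref{s6} contains the proof of Corollary \ref{corn} and a counterexample to the nonpositive case of a conjecture in \cite{FZ}.

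\section{Preliminaries}\label{s2}

\begin{notation}
Let $X$ be the universal cover of $M$. We identify the universal cover of $N$ with a closed convex set $Y\subset X$, on which $\Gamma=\pi_1(N)$ acts cocompactly. The components of $\partial Y$ are flats of dimension $n-1$, called \emph{walls}. We write $B_\rho(\cdot)$ for closed $\rho$-neighborhoods in $X$.

As in \cite{CRW}, $R(x,y)=\nabla_y\nabla_x-\nabla_x\nabla_y+\nabla_{[x,y]}$, and $K(x,y)=R(x,y,x,y)$. The curvature operator is $\cR$ and its rank is $r$. The \emph{nullity} is $\cN=\{v:R(v,\cdot)=0\}$. Its vectors are called \emph{null} and its codimension is the \emph{conullity}. The Einstein tensor $G=\Ric-\frac12R_g\,g$ is divergence free.
\end{notation}

\subsection{The second Gauss--Bonnet curvature}

\begin{lemma}\label{algebra}
The following hold at every point of $X$.
\begin{enumerate}
\item $\ker\Ric=\cN$ and $G\geq0$. A unit vector $v$ lies in $\ker G$ if and only if $R(x,y)=0$ for all $x,y\perp v$. If $R\neq0$, then $\ker G\perp\cN$.
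\item $h_g\geq0$, with equality if the conullity is at most three. If $h_g=0$, then the conullity is at most three or $\ker G\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Jacobi operators are semidefinite, so $K(x,y)=0$ implies $R(x,y)x=0$. If $\Ric(v,v)=0$, it follows that $R(v,\cdot,\cdot,\cdot)$ is totally skew, and so vanishes by the first Bianchi identity. For a unit vector $v$ we have $G(v,v)=-\sum_{i<j}K(e_i,e_j)\geq0$, for any orthonormal basis of $v^\perp$. If this is zero, then $R(x,y)z$ is totally skew in $x,y,z\perp v$, hence zero, and so $R(x,y)=0$. The converse is clear. Finally, $G=-R_g/2$ on $\cN$.

(2) In any orthonormal basis, $h_g$ is the sum of the Pfaffians of the restrictions of $R$ to the coordinate $4$-planes. These vanish if all but three basis vectors are null. In a $4$-plane, choose $e_1,e_2$ so that $K_{12}$ is minimal. Then choose $e_1$ in their span and $e_3$ orthogonal to it so that $K_{13}$ is minimal. Milnor's formula (\cite{Ch}, \cite[\S2.1]{CRW}) gives the Pfaffian as
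\[
K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}+R_{1234}^2+R_{1342}^2+R_{1423}^2\geq0.
\]
Suppose $h_g=0$ and $R\neq0$. Then the Pfaffian of every $4$-plane vanishes. Choose $e_1,e_2,e_3$ in the same way in the whole tangent space and complete them to a basis. The formula gives $K_{ij}=0$ for $i,j\geq3$, and $K_{13}K_{2j}=K_{23}K_{1j}=0$ for $j\geq4$. As $K_{13}\leq K_{2j}\leq0$, we get $K_{2j}=0$ for $j\geq4$. If $K_{23}=0$, then $e_1\in\ker G$. Otherwise $K_{1j}=0$, and $e_j$ is null, for all $j\geq4$.
\end{proof}

If $V\in\ker G$ is a unit vector, $R$ is determined by the operator $A\geq0$ on $V^\perp$ given by
\begin{equation}\label{defA}
\la Ax,y\ra=-R(x,V,y,V).
\end{equation}
Then $\im\cR=V\wedge\im A$, $r=\rank A$, and $G=(\tr A)I-A$ on $V^\perp$. The conullity is $r+1$ if $r\geq1$, and $\ker G=\R V$ if $r\geq2$. If instead $G>0$ and $h_g=0$, then $r$ and the conullity both equal three. In either case $\cR\leq0$.

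The normal of a wall lies in $\ker G$. So at its nonflat points, $\cN$ is tangent to the wall.

\subsection{Nullity foliations}

On an open subset of $\Int Y$ of constant positive conullity, $\cN$ is tangent to a foliation with flat totally geodesic leaves (see \cite{FZ}). For $T\in\cN$ define $C_T:\cN^\perp\to\cN^\perp$ by $C_Ty=(\nabla_yT)^\perp$. Let $c$ be the geodesic with initial velocity $T$, and identify tangent spaces along it by parallel translation. A variation of $c$ through null geodesics has an affine Jacobi field, which modulo $\cN$ is $J(t)y=(I+tC_T)y$. From $R(T,\cdot)=0$ and the second Bianchi identity,
\begin{gather}
\nabla_{J(t)y}S\text{ is constant in $t$, for any tensor field $S$ parallel along the leaves},\label{transport}\\
R(J(t)y,J(t)z)\text{ is constant in }t.\label{bianchi}
\end{gather}
Taking $S=T'$ to be a null field in \eqref{transport} gives
\begin{equation}\label{riccati}
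C_{T'}(t)=C_{T'}(0)J(t)^{-1}.
\end{equation}

\begin{lemma}\label{endpoint}
If $c([0,b))$ lies in a leaf and $b<\infty$, then $\im\cR$ and $\cN$ are parallel along $c|_{[0,b]}$, and $c(b)\in\Int Y$.
\end{lemma}
\begin{proof}
The translate of $\cN$ to $c(b)$ is null, and \eqref{bianchi} persists at $t=b$. If $J(b)y=0$, then $y$ is null at $c(0)$, so $y=0$. Thus $J(b)$ is invertible, and \eqref{bianchi} shows that $\im\cR$, and hence $\cN$, is unchanged. If $c(b)$ were on a wall, $c$ would be tangent to the wall and so contained in it.
\end{proof}

Versions of the next lemma are in \cite{GZ} and \cite[Theorem A]{FZ}. We need it on invariant sets where the conullity is not known to be maximal, so we include a proof.

\begin{lemma}\label{split}
Let $U\subset\Int Y$ be open and $\Gamma$-invariant, of constant conullity two or three, with complete leaves. Then $\cN$ is parallel on $U$, and the leaves through nearby points are parallel flats.
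\end{lemma}
\begin{proof}
The geodesic flow preserves the unit sphere bundle of $\cN$ over $U/\Gamma$, which has finite volume. Its Jacobian at $T$ is $\det(I+tC_T)$. If this polynomial were nonconstant for some $T$, it would be so on an open set, whose images would have unbounded volume. Hence every $C_T$ is nilpotent, the flow preserves volume, and recurrent vectors are dense. By \eqref{bianchi}, $R$ is polynomial in $t$ along $c$. Being bounded, it is constant, and so
\[
R(C_Ty,z)+R(y,C_Tz)=0.
\]

Suppose $U'=\{C\neq0\}$ is nonempty. We claim that locally on $U'$ there are a unit field $V\in\ker G$ and a bundle map $\Theta:\cN\to\cN^\perp\cap V^\perp$ with $C_Ty=\la y,V\ra\Theta T$. In conullity two this holds because a linear space of nilpotent $2\times2$ matrices has dimension at most one. In conullity three, the derivation of $\Lambda^2\cN^\perp$ induced by $C_T$ is conjugate to $-C_T^*$. Its image lies in the kernel of $\cR|_{\Lambda^2\cN^\perp}$, which has dimension at most one. So a nonzero $C_T$ has rank one, and this kernel is $\Lambda^2\ker C_T$. The claim follows.

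Extend $\Theta$ by zero on $\cN^\perp$. Since $C_{T'}C_T=0$, \eqref{riccati} shows that $U'$ is a union of leaves, along which $V$ and $\Theta$ are parallel. For $w=\Theta T$ we have $J(t)w=w$ and $J(t)V=V+tw$. By \eqref{transport}, $\nabla_wS$ and $\nabla_VS+t\nabla_wS$ are constant along $c$ for $S=V,\Theta$. For recurrent $T$ this forces $\nabla_wS=0$. By density,
\[
\nabla_wV=0\quad\text{and}\quad\nabla_w\Theta=0\qquad\text{for all }w\in\im\Theta.
\]
Let $\nu=\la\cdot,V\ra$. Since $R(\cdot,\cdot)T=0$, the $\mathrm{Hom}(\cN,\cN^\perp)$-valued form $\nu\otimes\Theta$ is closed, that is, $d\nu\otimes\Theta=\nu\wedge\nabla\Theta$. Evaluating on $(w,V)$ gives $\la\nabla_VV,w\ra=0$. Taking the $V$-component gives $\la\nabla_yV,w\ra=0$ for $y\perp V$. Thus $\nabla V\perp\im\Theta$. A local field $w=\Theta T$ has $\nabla_ww\in\im\Theta$, so
\[
R(w,V,V,w)=\la\nabla_V\nabla_wV-\nabla_w\nabla_VV+\nabla_{[w,V]}V,w\ra=\la\nabla_VV,\nabla_ww\ra=0.
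\]
Also $R(w,y)=0$ for $y\perp V$. Hence $\Ric(w,w)=0$ and $w$ is null, which contradicts $\Theta\neq0$.

So $\cN$ is parallel. Exponentiating a parallel null field along a short curve gives Jacobi fields of constant length, so nearby leaves stay a bounded distance apart.
\end{proof}

\subsection{Parallel sets and abelian subgroups}

We use the following standard facts; see \cite[II.2, II.6, II.7]{BH} and \cite{Ru}.

A flat within bounded distance of a flat $F$ is parallel to a subflat of $F$. We say it is \emph{parallel into} $F$. For a $k$-flat $E\subset Y$, the union $P(E)$ of the flats in $Y$ parallel to $E$ is closed and convex and splits as $D\times\R^k$. We call $P(E)$ \emph{wide} if it has interior in $X$. In that case the slices are tangent to a parallel distribution $\cE\subset\cN$ on $P(E)$, and $R$ is parallel along them. We write $\Gamma_E$ for the stabilizer of the parallel class of $E$.

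The displacement function $d_\gamma$ of $\gamma\in\Gamma\setminus\{1\}$ is smooth, convex and Lipschitz on $X$. For $\Lambda\cong\Z^k$ in $\Gamma$, let $\Min(\Lambda)\subset Y$ be the common minimum set of its displacement functions. It splits as $D\times\R^k$, with $\Lambda$ acting trivially on $D$ and as a lattice of translations on $\R^k$. Its slices are called \emph{periodic} flats. If it has interior, it is the parallel set of its slices. The centralizer of $\Lambda$ acts cocompactly on $\Min(\Lambda)$ and has finite index in the normalizer. Virtually solvable subgroups of $\Gamma$ are finitely generated and virtually abelian.

A flat in $Y$ that meets a wall lies in it. So a wall that meets $P(E)$ lies in $P(E)$, and if $P(E)$ is wide then by convexity it contains a neighborhood of that wall in $Y$. The boundary of a wide $P(E)$ is therefore a Lipschitz hypersurface whose components are either walls or lie in $\Int Y$. The latter components form the \emph{frontier}, which is empty only if $P(E)=Y$.

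\begin{lemma}\label{extend}
Let $W=P(E)$ be wide, and let $W\subset W'\subset Y$ with $W'$ closed and convex. If $R=0$ on $(\Int W')\setminus W$, then $W'=W$.
\end{lemma}
\begin{proof}
Fix $p\in\Int W$. Extend a unit vector of $\cE_p$ to a field $\xi$ on $\Int W'$ by radial parallel translation. It is everywhere null, and hence parallel. So $\xi=\nabla z$ with $z$ affine. For $y\in\Int W'$, the ray from $y$ asymptotic to the $\xi$-line through $p$ lies in $\Int W'$. Along it $z$ grows at unit rate, so it is an integral curve of $\xi$. The same holds for $-\xi$. Thus these fields are complete, their flows are isometries, and the orbit of $y$ is a flat parallel to $E$.
\end{proof}

The next lemma follows Eberlein's treatment of the Euclidean de Rham factor \cite{Eb}.

\begin{lemma}\label{lattice}
Let $W=P(E)=D\times\R^k$. Assume that $E$ is a leaf of a set $U$ as in Lemma \ref{split}, or that $W=Y$ and $\Gamma_E=\Gamma$. Let $H$ be the closure of the image of $\Gamma_E$ in the Lie group $\Isom(D)$. Then $\Gamma_0=\Gamma_E\cap(H^0\times\Isom(\R^k))$ is cocompact in $H^0\times\Isom(\R^k)$. It has a free abelian subgroup of finite index and of rank at least $k$ which is normal in $\Gamma_E$.
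\end{lemma}
\begin{proof}
We first check that $E$ has relatively compact image in $W/\Gamma_E$. This is clear in the second case. In the first, $\cN=\cE$ on some $B_\epsilon(E)$, so an element of $\Gamma$ that moves a point of $E$ into $B_\epsilon(E)$ lies in $\Gamma_E$. Given $p_i\in E$, pass to a subsequence and choose $\gamma_i\in\Gamma$ so that $\gamma_ip_i$ converges. For fixed large $j$ and all large $i$, we get $\gamma_j^{-1}\gamma_i\in\Gamma_E$, and $\gamma_j^{-1}\gamma_ip_i$ is bounded.

It follows that $\Gamma_E$ acts cocompactly on the orbit $(H\times\Isom(\R^k))E$, and so is cocompact in $H\times\Isom(\R^k)$. As $H^0$ is open in $H$, the first claim follows.

Auslander's theorem \cite[Theorem 8.24]{Ra} says that the closure of the image of a discrete subgroup of a Lie group, modulo a closed connected solvable normal subgroup, has solvable identity component. Apply it to the closure of the image of $\Gamma_0$ in $H^0\times O(k)$. This closure maps onto $H^0$ with compact kernel, so it has finitely many components. Hence $\Gamma_0$ is virtually solvable, and thus virtually abelian. Take a characteristic free abelian subgroup of finite index. It acts cocompactly on $\R^k$, so its rank is at least $k$.
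\end{proof}

\begin{lemma}\label{normal}
If $\Lambda\cong\Z^k$ is normal in $\Gamma$, then $Y=\Min(2\Lambda)$.
\end{lemma}
\begin{proof}
Each element of $\Lambda$ has finitely many conjugates, so its displacement function is bounded on $Y$. It therefore takes each wall to a parallel wall. If two distinct walls are parallel, $Y$ is the slab between them. Hence every $\gamma\in2\Lambda$ preserves each wall, and $d_\gamma$, being bounded and convex, is minimal along it. Suppose $\nabla d_\gamma\neq0$ at a point of $\Int Y$. Along the geodesic in that direction, $d_\gamma$ grows at least linearly. This geodesic can then neither stay in $Y$ nor reach a wall, which is absurd.
\end{proof}

\section{The Ricci tensor has rank at most three}\label{s3}

\begin{proposition}\label{rank}
If $h_g\equiv0$ on $Y$, then the conullity is at most three on $Y$.
\end{proposition}
\begin{proof}
Let $\Omega\subset\Int Y$ be the open set where the conullity is at least four. We must show that it is empty. Write $\sigma_j$ for the elementary symmetric functions of an operator. The smooth function $\sigma=\sigma_2(\cR)\geq0$ is positive exactly on $O=\{r\geq2\}\subset Y$.

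Let $U_3=\{G>0\}$, and let $O'\subset O$ be the open set where the least eigenvalue of $G$ is simple. Then $O=O'\cup U_3$. On $O'$ let $V$ be a local unit eigenvector for this eigenvalue, define $A$ by \eqref{defA}, and put
\[
a=-\nabla_VV,\qquad Lx=\nabla_xV\quad(x\perp V).
\]

\textbf{Step 1: $L=0$ on $\Omega$.} For $n=4$ this is \cite[Lemma 3.1]{CRW}. On $\Omega$ the curvature $R(x,y)$ vanishes for $x,y\perp V$. For $x,y,u,w\perp V$ we obtain $(\nabla_VR)(x,y,u,w)=0$ and
\[
(\nabla_xR)(y,V,u,w)=\la Lx,u\ra\la Ay,w\ra-\la Lx,w\ra\la Ay,u\ra.
\]
The second Bianchi identity therefore reads $Lx\wedge Ay=Ly\wedge Ax$. As $\rank A\geq3$, this gives $L=0$ on $\ker A$. For an eigenbasis $x_i$ of $\im A$ it gives $Lx_i\in\mathrm{span}(Ax_i,Ax_j)$ for all $j\neq i$, so $Lx_i=b_iAx_i$. Then $b_i+b_j=0$ for $i\neq j$, and all $b_i$ vanish.

\textbf{Step 2: $\cN$ is parallel on $Q=U_3\cup\{p\in O'\cap\Int Y:L_p\neq0\}$.} This open set has conullity three by Step 1. By Lemma \ref{split} it suffices to show that its leaves are complete. For $U_3$ this follows from Lemma \ref{endpoint}, so $U_3$ is locally a product. Hence $V$ is parallel along the leaves in $U_3\cap O'$. It is also parallel along leaves with $r=2$, since it is determined there by $\im\cR$.

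Let $c:[0,b)\to Q$ be a null geodesic with $r=2$. Choose $y\in V^\perp\cap\cN^\perp$ at $c(0)$ with $Ly\neq0$. The plane $V^\perp\cap\cN^\perp$ is the only plane in $\cN^\perp$ killed by $\cR$, so $J(t)y\perp V$ by \eqref{bianchi}. By Lemma \ref{endpoint}, $c(b)\in O'\cap\Int Y$. By \eqref{transport}, $L(J(b)y)\neq0$. Thus $c(b)\in Q$.

\textbf{Step 3: a vector field.} Let $T_2=\sigma_2(A)I-\sigma_1(A)A+A^2$ be the second Newton tensor of $A$. For $\epsilon>0$ define on $O'$
\[
Z_\epsilon=\frac{T_2a}{|a|^2+\epsilon^2}.
\]
It does not depend on the sign of $V$. On $Q\cap O'$ we have $V\perp\cN$, so $a\perp\cN$ by Step 2. Thus $a$ lies in the plane $V^\perp\cap\cN^\perp$, which contains $\im A$, and $T_2a=0$ by the Cayley--Hamilton theorem. So $Z_\epsilon$ extends by zero to a smooth field on $O$, and $\dv Z_\epsilon=0$ on $\overline Q\cap O$. It is tangent to the walls, where $V$ is the normal. Off $Q$ we have $V\in\ker G$ and $0\leq T_2\leq\sigma I$. Hence $|Z_\epsilon|\leq\sigma/2\epsilon$ everywhere.

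On $(O\cap\Int Y)\setminus\overline Q$ we have $L=0$, so $V^\perp$ is tangent to a foliation by flat totally geodesic hypersurfaces. Locally write these as level sets of $t$, with $V=f\nabla t$ and $f>0$. Using primes for derivatives within the leaves, we have
\[
a=f'/f,\qquad A=f''/f,\qquad\dv Z_\epsilon=f^{-1}\dv'(fZ_\epsilon),\qquad fZ_\epsilon=\frac{T_2(f'')f'}{|f'|^2+\epsilon^2f^2}.
\]
The Newton tensors of a Euclidean Hessian are divergence free. Also $\tr(T_2A)=3\sigma_3(A)$, and $T_2A\leq\sigma_3(A)I$ since $A\geq0$. Therefore
\[
\dv Z_\epsilon=\frac{3\sigma_3(A)}{|a|^2+\epsilon^2}-\frac{2\la T_2a,Aa+\epsilon^2a\ra}{(|a|^2+\epsilon^2)^2}\geq\frac{\sigma_3(A)}{|a|^2+\epsilon^2}-e_\epsilon,\qquad e_\epsilon=\frac{2\epsilon^2\sigma|a|^2}{(|a|^2+\epsilon^2)^2}.
\]
Set $e_\epsilon=0$ elsewhere. Then $0\leq e_\epsilon\leq\sigma/2$, and $e_\epsilon\to0$ pointwise as $\epsilon\to0$.

\textbf{Step 4: integration.} Let $\eta_\delta=\eta(\sigma/\delta)$, where $\eta$ is a smooth monotone function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. By the divergence theorem on $N$,
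\[
\Big|\int_N\eta_\delta\dv Z_\epsilon\Big|\leq\int_N|\nabla\eta_\delta||Z_\epsilon|\leq\frac{\mathrm{const}}{\epsilon}\,\mathrm{vol}\{\delta<\sigma<2\delta\}\longrightarrow0\qquad(\delta\to0).
\]
Since $\Omega\cap\overline Q=\emptyset$, Fatou's lemma gives, for $\epsilon\leq1$,
\[
\int_{\Omega/\Gamma}\frac{\sigma_3(A)}{|a|^2+1}\leq\int_Ne_\epsilon.
\]
The right side tends to zero with $\epsilon$, and $\sigma_3(A)>0$ on $\Omega$. So $\Omega$ is empty.
\end{proof}

\section{Frontiers of parallel sets}\label{s4}

In this section $N$ is atoroidal and the conullity is at most three on $Y$. Let $O$ now denote the set of points of $\Int Y$ of conullity three. It is open and its leaves are complete by Lemma \ref{endpoint}. By Lemma \ref{split}, each of its points is interior to the parallel set of its leaf.

\begin{lemma}\label{plaque}
Let $W=P(E)$ be wide, with $\dim E=n-3$, and let $q$ be a nonflat point of its frontier. Then $q$ has conullity two. Near $q$ there is a foliation $\cF$ of codimension two, tangent to $\cN$ at all points of conullity two, whose plaque through $q$ lies in $\partial W$. Consequently $G\nu=0$ for every outer normal $\nu$ at every point of $\partial W$.
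\end{lemma}
\begin{proof}
Write $E_p$ for the slice of $W$ through $p$. A point of $O\cap W$ has $\cN=\cE$ and so is interior to $W$. Hence $q$ has conullity two. The curvature is parallel along $E_q$ and $\nabla\Ric$ is bounded. So on some $\cU=\Int B_\rho(E_q)$, the two least eigenvalues of $\Ric$ are negative and separated from the others. The remaining eigenspaces span a smooth distribution $\widehat\cN\supset\cN$ of codimension two. It is tangent to the walls, whose normals are eigenvectors for the least eigenvalue.

On $O\cap\cU$ the metric is locally a product with $\R^{n-3}$, and $\widehat\cN$ is tangent to the products of curves with $\R^{n-3}$. On the interior of $(\cU\cap Y)\setminus O$ we have $\widehat\cN=\cN$. These two open sets are together dense in $\cU\cap\Int Y$. So $\widehat\cN$ is tangent there to a foliation $\cF$ with intrinsically flat leaves.

On $\cV=\Int W\cap\Int B_{\rho/2}(E_q)$ choose a unit field $e\in\widehat\cN$ orthogonal to $\cE$. For $|t|<\rho/2$, let $\Phi_t(p)$ be the endpoint of the geodesic of the leaf of $\cF$ with initial vector $te(p)$. This geodesic stays in $\cU\cap\Int Y$. The map $(t,y)\mapsto\Phi_t(y)$ is a local isometry from the strip $(-\rho/2,\rho/2)\times E_p$ to a leaf. Each $\Phi_t$ is a local diffeomorphism, since it is a local translation within leaves and a holonomy map transversally.

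We claim that the submanifolds $\Phi_t(E_p)$ are totally geodesic in $X$. Suppose $z\in\Phi_t(E_p)\cap O$ and $\cN_z$ is not tangent to $\Phi_t(E_p)$. Then a straight segment in the strip, with initial direction in $\cN_z$, reaches $E_p$ transversally. Its image is a null geodesic, so it ends at a point of $O\cap W$ with a null velocity outside $\cE$. This is impossible. So within $O$ the submanifolds are nullity leaves. On the interior of $(\cU\cap Y)\setminus O$ they are totally geodesic because the leaves of $\cF$ are. The claim follows by density, since $\Phi_t$ is a local diffeomorphism.

Thus $\Phi_t(E_p)$ is a flat parallel to $E_p$, and the open set $\Phi_t(\cV)$ lies in $\Int W$. In other words, the leafwise $\rho/2$-ball about any $p\in\cV$ lies in $\Int W$. Letting $p\to q$, we see that the leafwise $\rho/2$-ball about $q$ lies in $W$. It contains no point of $\Int W$, since otherwise $q\in\Int W$.

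It follows that every outer normal at $q$ lies in $\cN_q^\perp=\ker G$. At flat points and on walls the last assertion is clear.
\end{proof}

Call a wide parallel set $W=P(E)$ \emph{tubular} if it lies within bounded distance of a periodic flat $F\subset W$. Then $E$ is parallel into $F$, so the lattice of $F$ preserves $W$ and acts cocompactly on it. As $N$ is atoroidal, every periodic $(n-1)$-flat in $Y$ is parallel to a wall. If $\dim F=n-1$, we always take $F$ to be this wall.

\begin{lemma}\label{tube}
Let $W=P(E)$ be wide. If a virtually abelian subgroup of $\Gamma_E$ acts cocompactly on a component $\Sigma$ of its frontier, then $W$ is tubular.
\end{lemma}
\begin{proof}
A free abelian subgroup of finite index preserves a periodic flat $F\subset W$, and $\Sigma\subset B_\rho(F)$ for some $\rho$. As $\Sigma$ is a union of slices, $E$ is parallel into $F$. If $\dim F=n-1$, replace $F$ by a parallel wall, which also lies in $W$, and enlarge $\rho$.

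Let $W^+$ be the set of points of $X\setminus W$ whose nearest point in $W$ lies on $\Sigma$. It is open, its boundary is $\Sigma$, and it contains rays along which the distance from $W$ is unbounded. So it contains a component of $X\setminus B_\rho(F)$. If $\dim F\leq n-2$, there is only one component. If $F$ is a wall, the connected set $W^+\cup\Sigma$ misses $F$, so this component is the one on the side of $Y$. In both cases $W\subset B_\rho(F)$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $\Lambda\cong\Z^{n-3}$ be a subgroup of $\Gamma$ such that $W=\Min(\Lambda)$ has interior. Then $W=Y$ or $W$ is tubular.
\end{proposition}
\begin{proof}
Write $W=D\times\R^{n-3}$, and let $\Sigma=\Sigma_0\times\R^{n-3}$ be a component of the frontier. Its stabilizer $\widehat\Delta$ in the centralizer of $\Lambda$ acts cocompactly on it. So $\Delta=\widehat\Delta/\Lambda$ acts properly and cocompactly on the surface $\Sigma_0$. We will show that the orbifold $\Sigma_0/\Delta$ has nonnegative Euler characteristic. Its orbifold fundamental group is then virtually abelian. Hence $\widehat\Delta$ is virtually polycyclic, and so virtually abelian, and Lemma \ref{tube} applies.

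Since $\Sigma_0$ need not be smooth, we approximate it from inside $D$. Below, $\kappa$ and $\kappa'$ denote positive constants independent of $t$. Let $\phi$ be the distance to $\Sigma_0$ on a thin collar in $D$. If $y\in\Sigma_0$ is nearest to $x$, with corresponding outer normal $\nu$, then $\exp_y(\nu^\perp)$ supports $W$ and has zero second fundamental form at $y$. Comparison with the distance to this hypersurface gives $\Hess\phi\leq\kappa\phi$ in the barrier sense. Where $\nabla\phi$ exists, it is a parallel translate of $-\nu$. So Lemma \ref{plaque} gives $|G\nabla\phi|\leq\kappa\phi$.

Using a partition of unity, combine the unit fields pointing toward the points of an interior $\Delta$-orbit. This gives a smooth invariant field $\xi$ with $\xi\phi\geq\kappa'$ almost everywhere on the collar, after shrinking the collar.

Fix a small $t$. Riemannian convolution \cite{GW} at a sufficiently small scale gives a smooth invariant approximation $\widehat\phi$ of $\phi$ on $\{t/2<\phi<2t\}$. After adjusting constants,
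\[
\Hess\widehat\phi\leq\kappa t,\qquad|G\nabla\widehat\phi|\leq\kappa t,\qquad\xi\widehat\phi\geq\kappa',\qquad|\nabla\widehat\phi|\leq2.
\]
The surface $S_t=\{\widehat\phi=t\}$ meets each flow line of $\xi$ once. So it is equivariantly homeomorphic to $\Sigma_0$, and being uniformly transverse to $\xi$, it has bounded area modulo $\Delta$. For its outer normal $\nu_t$, the second fundamental form satisfies $\II\geq-\kappa t$. The curvature of $D$ on its tangent planes is $-G(\nu_t,\nu_t)\geq-\kappa t$. The first variation formula gives
\[
\int_{S_t/\Delta}\la\xi,\nu_t\ra\tr\II=\int_{S_t/\Delta}\dv_{S_t}\xi=O(1).
\]
Since $-\la\xi,\nu_t\ra$ is bounded above and away from zero, and $\tr\II$ is bounded below, $\int|\tr\II|=O(1)$. Finally $\det\II\geq-\kappa t(|\tr\II|+\kappa t)$. By the Gauss equation and the Gauss--Bonnet theorem,
\[
2\pi\chi(\Sigma_0/\Delta)=\int_{S_t/\Delta}\big(\det\II-G(\nu_t,\nu_t)\big)\geq-O(t).
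\]
Now let $t\to0$.
\end{proof}

\begin{lemma}\label{convex}
Let $E$ be a leaf in $O$ and $W=P(E)$. Let $\psi$ be a smooth convex Lipschitz function on $X$, invariant under a subgroup $\Gamma'$ of finite index in $\Gamma_E$. Then $\nabla\psi=0$ on $O\cap W$.
\end{lemma}
\begin{proof}
Let $\cT$ be the set of nonflat points which are interior to both $W$ and $\gamma W$ for some $\gamma\in\Gamma\setminus\Gamma_E$. Near such a point $\cN=\cE+\gamma\cE$ is parallel of codimension two, and $R$ is parallel along it. A null geodesic cannot leave $\Int W\cap\Int\gamma W$. Indeed, its first exit point would be a nonflat point of the frontier of one of the two sets, and the geodesic would lie in the plaque of Lemma \ref{plaque}.

So $\cT$ is a union of complete leaves, and is locally a product of a surface with $\R^{n-2}$. On it, $G$ is the projection onto $\cN$ times a function constant on the leaves. By Fubini's theorem, $1_{\cT}G$ is divergence free as a distribution. So is $1_WG$, by Lemma \ref{plaque}. Hence $1_SG$ is divergence free, where $S$ is the set of nonflat points of $(\Int W)\setminus\cT$. Note that $O\cap W\subset S$, and that the sets $\gamma S$, $\gamma\in\Gamma/\Gamma_E$, are disjoint.

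The field
\[
\Xi=\sum_{\gamma\in\Gamma/\Gamma'}\gamma_*(1_SG\nabla\psi)
\]
is therefore bounded and $\Gamma$-invariant. Its distributional divergence on $X$ is the sum of the translates of $1_S\la G,\Hess\psi\ra\geq0$. Pair this with a compactly supported function $\eta\geq0$ whose $\Gamma$-translates sum to $1$ on $Y$. By invariance the pairing is zero, so $\la G,\Hess\psi\ra=0$ on $O\cap W$. The same argument for $\log(1+e^\psi)$ gives $G\nabla\psi=0$ there.

On $O$ we have $\dim\ker G\leq1$. So wherever $\nabla\psi\neq0$ in $O\cap W$, we have $\im G=\nabla\psi^\perp$, and $\Hess\psi$ annihilates this space. Then $\nabla\psi/|\nabla\psi|$ is parallel on an open set, and hence null. This contradicts $\ker G\perp\cN$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Lemma \ref{algebra} gives $h_g\geq0$ and (c)$\Rightarrow$(b)$\Rightarrow$(a). Proposition \ref{rank} gives (a)$\Rightarrow$(b). The maximal Euclidean factor of $Y$ is preserved by $\Gamma$ \cite[II.6.15]{BH}, so Lemma \ref{lattice} gives (c)$\Rightarrow$(d). If (d) holds for $\Lambda$, then $Y=\Min(2\Lambda)=D\times\R^k$ by Lemma \ref{normal}. This gives (c). It also gives the fibration, since $\Gamma/2\Lambda$ acts properly on $D$.

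It remains to prove (b)$\Rightarrow$(c). If $Y$ is flat, it is $\R^n$ or a slab. If $N$ is one of the Seifert pieces of Leeb and Scott, then (d) holds. So we assume that $N$ is atoroidal and not flat, and that the conullity is at most three.

\subsection*{Case 1: some point has conullity three}
Let $E$ be a leaf in $O$ and $W=P(E)=D\times\R^{n-3}$. Let $\Lambda$ be the normal abelian subgroup of $\Gamma_E$ given by Lemma \ref{lattice}. For $\gamma\in\Lambda\setminus\{1\}$, the function $d_\gamma$ is invariant under a subgroup of finite index in $\Gamma_E$. By Lemma \ref{convex} it is minimal on the open set $O\cap W$. There the axes of $\gamma$ are tangent to a parallel field, and hence to $\cN=\cE$. So $\gamma$ fixes an open subset of $D$. It thus acts trivially on $D$, and by a translation on $\R^{n-3}$. Therefore $\Lambda$ has rank $n-3$ and $W=\Min(\Lambda)$.

By Proposition \ref{dichotomy}, either $W=Y$, as desired, or $W$ is tubular about a periodic flat $F$. In the second case the lattice of $F$ has finite index in $\Gamma_E$. Lemma \ref{convex} then applies to $\psi=(1+d(\cdot,F)^2)^{1/2}$, whose critical set is $F$. As $F$ has empty interior, this is a contradiction.

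\subsection*{Case 2: the conullity is at most two}
By Lemmas \ref{endpoint} and \ref{split}, each nonflat $x\in\Int Y$ lies on a complete leaf $E_x$ of dimension $n-2$ and is interior to $P(E_x)$. We may assume that $P(E_x)\neq Y$ for all such $x$.

\textbf{Step 1: every $P(E_x)$ is tubular.} Write $P(E_x)=D\times\R^{n-2}$, and let $\Sigma=c\times\R^{n-2}$ be a component of the frontier. We use the groups of Lemma \ref{lattice}. If $H^0$ is trivial, then $P(E_x)$ is the minimal set of the translation lattice of $\Gamma_0$, whose centralizer acts cocompactly on it. If $H^0$ is nontrivial, it preserves the curve $c$ and cannot fix it pointwise. So it is transitive on $c$, and $\Gamma_0$ acts cocompactly on $\Sigma$.

In either case the stabilizer of $\Sigma$ in $\Gamma_{E_x}$ acts cocompactly on $\Sigma$. In its length metric $\Sigma$ is a complete flat manifold, so this stabilizer is virtually abelian by Bieberbach's theorem. Now apply Lemma \ref{tube}.

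\textbf{Step 2: two leaves $E_x,E_y$ which are parallel into the same periodic flat $F$ are parallel.} We may take $F$ to be a wall if $\dim F=n-1$. We prove more generally:
\begin{itemize}
\item[$(*)$] If $E_x$ and a flat $E'\subset Y$ are parallel into $F$, and $d(E',F)\geq d(x,F)$, then $E'$ is parallel into $E_x$.
\end{itemize}
This is clear if $\dim F=n-2$. If $F$ is a wall, then $P(E')$ contains $F$ and a point outside $F$, so it is wide. The projection of $E_x$ is a hyperplane of $F$. If $(*)$ fails, it meets the projection of $E'$. The normal segment from a common point to $E'$ lies in $P(E')$ and meets $E_x$. At the meeting point the slice of $P(E')$ is null, hence tangent to $E_x$. So $E'$ is parallel into $E_x$ after all.

\textbf{Step 3: a larger parallel set.} Fix a nonflat $x\in\Int Y$, and put $E=E_x$ and $W=P(E)$. By Step 1, $W\subset B_\rho(F)$ for a periodic flat $F\subset W$ with lattice $\Lambda$. We claim that some $(n-3)$-flat $E'\subset Y$ is parallel into $E$ but is not contained in $W$.

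Lemma \ref{extend}, applied to $B_\epsilon(W)\cap Y$, gives nonflat points $x_i\in(\Int Y)\setminus W$ with $d(x_i,W)\to0$. Their leaves $E_i$ miss $W$. After translating by $\Lambda$ and passing to a subsequence, $x_i\to q\in W$, and $E_i$ converges to a flat $E_\infty$ through $q$ which misses $\Int W$.

Suppose first that $E_\infty\not\subset W$. Then $T_qE_\infty\neq\cE_q$. These two spaces do not span $T_qX$, since otherwise $E_\infty$ would enter the interior of $W=D\times\R^{n-2}$. So they meet in dimension $n-3$. The corresponding parallel subflats fill $E_\infty$, and we take for $E'$ one that is not contained in $W$.

Suppose now that $E_\infty\subset W$. The convex set $E_i\cap B_{\rho+1}(F)$ is not all of $E_i$, by Step 2. The largest ball about $x_i$ that it contains has radius tending to infinity, and touches its boundary at a point $y_i$. Translate again by $\Lambda$, so that a subsequence of $y_i$ converges to a point $y$. The balls subconverge to a flat half-space in $Y\cap B_{\rho+1}(F)$. Its boundary $E'$ is an $(n-3)$-flat through $y$, and $d(y,F)=\rho+1$. So $E'$ is parallel into $F$ at distance $\rho+1$. It is not contained in $W$, and by $(*)$ it is parallel into $E$. This proves the claim.

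\textbf{Step 4: conclusion.} The set $P(E')$ strictly contains $W$. By Lemma \ref{extend}, its interior contains a nonflat point outside $W$. The leaf $E_2$ through this point is not parallel to $E$, and $E'$ is parallel into both $E$ and $E_2$. By Step 1, $P(E_2)$ is tubular about a periodic flat $F_2$ with lattice $\Lambda_2$. By Step 2, neither of $F,F_2$ contains the other.

Since $\Gamma$ acts properly, $\Lambda\cap\Lambda_2$ acts cocompactly on $B_s(F)\cap B_s(F_2)$ for every $s$. For large $s$ this set contains $E'$. So $\Lambda\cap\Lambda_2$ has a subgroup $\Lambda''$ of rank $n-3$. Let $E''\subset F$ be a flat with lattice $\Lambda''$, and let $W''=P(E'')\supset F\cup F_2$. This set is wide: it contains $W$ if $\dim F=n-2$, and it contains a wall and a point outside that wall if $\dim F=n-1$.

Write $W''=D''\times\R^{n-3}$, so that $\dim D''=3$. The group $\Lambda''$ fixes pointwise the convex hull in $D''$ of the images of $F$ and $F_2$, which has dimension at least two. Hence $2\Lambda''$ acts trivially on $D''$, and $W''=\Min(2\Lambda'')$. If $W''$ were tubular, $E$ and $E_2$ would be parallel into the same periodic flat, contrary to Step 2. By Proposition \ref{dichotomy}, $W''=Y$. This completes the proof. \qed

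\section{Minimal volume and homotopy invariance}\label{s6}

\begin{proof}[Proof of Corollary \ref{corn}]
By Theorem \ref{main} and Lemma \ref{normal}, each lifted piece $Y$ equals $\Min(\Lambda_Y)$ for a free abelian group $\Lambda_Y$ of rank $k\geq n-3\geq1$, normal in the stabilizer of $Y$. We choose these groups equivariantly.

Translation along the fibers gives locally free actions of the torus $\R^k/\Lambda_Y$ on local finite covers of the piece. Each cutting hypersurface is finitely covered by a torus $T^{n-1}$. Through the normal exponential map, this torus acts freely on a finite cover of a tubular neighborhood. The translations of an adjacent piece are isometries preserving the wall, so they commute with the normal exponential map and form a subtorus. These actions define a polarized $F$-structure; compare \cite{SS}. The minimal volume therefore vanishes \cite[Theorem 3.1]{CG}, and with it the simplicial volume \cite{Gr}.

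Now let $\pi_1(M)$ act on the universal cover $X'$ of $M'$, and let $Y'\subset X'$ be the minimal set of $\Lambda_Y$. The stabilizer of a wall $F$ is a Bieberbach group. It preserves a flat $F'\subset X'$, on which its translation subgroup acts by translations. This subgroup contains $\Lambda_Y$ for each piece $Y$ adjacent to $F$, so $F'\subset Y'$.

Map the walls $F$ equivariantly to the flats $F'$. As each $Y'$ is contractible, this extends to an equivariant map $X\to X'$ taking each $Y$ into $Y'$. It covers a homotopy equivalence of closed manifolds, so it is onto. By Baire's theorem the interiors of the sets $Y'$ have dense union. There the conullity is at most three, and so $h_{g'}\equiv0$.
\end{proof}

Florit and Ziller call a manifold a \emph{geometric graph manifold} if it can be cut along disjoint compact flat totally geodesic hypersurfaces into quotients of products of a surface with $\R^{n-2}$. They conjectured that every compact manifold of conullity at most two, with nonnegative or nonpositive scalar curvature, is of this kind \cite[Conjecture 2 in the arXiv version]{FZ}. In the nonpositive case with $n\geq4$, Theorem \ref{main} gives such a decomposition with three-dimensional factors in place of surfaces. The following example shows that surfaces do not suffice. It combines the arrangement of three axes in \cite[Example 2]{FZ} with the familiar smoothing of branched covers, as in \cite{GT}.

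\begin{example}
In $\R^3/4\Z^3$ take the two closed geodesics parallel to $e_1$ with $(x_2,x_3)=(0,1)$ and $(2,3)$, and their images under cyclic permutation of the coordinates. These six geodesics are disjoint. For each $i$, pull back along the projection parallel to $e_i$ a double cover of $T^2$ branched at the two corresponding points. A component of the fiber product of the three covers is flat, except for cone angle $4\pi$ along disjoint closed geodesics. In the $\delta$-tube about each of these, for small $\delta$, replace the cone by a smooth rotationally symmetric disc with negative curvature in its interior. This gives a closed nonpositively curved $3$-manifold $M_0$ of conullity at most two.

Let $\ell\subset\widetilde M_0$ be the core of a tube over $(x_2,x_3)=(0,1)$. The branched cover around $\ell$ of the box $|x_2|,|x_3-1|\leq1-\delta$ is the product of a compact disc with $\R$. Any line in the direction $e_1$ just outside this box enters a tube parallel to $e_2$ or $e_3$, where its direction is not null. So the parallel set of $\ell$ is this product. In a nonpositively curved geometric graph manifold, on the other hand, the parallel set of a nonflat leaf contains a lifted piece, whose surface factor is unbounded. Hence neither $M_0$ nor any $M_0\times T^{n-3}$ is a geometric graph manifold.
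\end{example}

We end with the limits of these results. For $n\geq5$, zero minimal volume does not imply $h_g\equiv0$, as the product of a hyperbolic $(n-1)$-manifold and a circle shows. Theorem \ref{main} implies that $\int_Mh_g>0$ as soon as the Ricci tensor is negative definite at one point. It does not decide whether $\|M\|>0$ in that case when $n\geq5$, as conjectured in \cite[Conjecture 3]{CRW}. Finally, our global argument uses compactness throughout, and we have not treated noncompact manifolds of finite volume.

\end{document}
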